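\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\nw}{\mathrm{nw}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Convergent long and short time expansions]{Convergent long and short time expansions of the two-time distribution in local random growth}
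\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint law of the heights of the KPZ fixed point at two times $t_1<t_2$. In the curved geometry, Johansson expanded it to second order as $t_1/t_2\to0$ and found the leading term as $t_1/t_2\to1$. We give both expansions to all orders, as sums over partitions, and prove that they converge in the whole range $0<t_1/t_2<1$. The same holds for flat and for all compactly supported initial conditions. When $t_1/t_2$ is close to $1$, the short time expansion converges for every initial condition. In the flat geometry the first two long time corrections vanish, and the covariance is asymptotic to an explicit positive constant times $(t_1/t_2)^{4/3}$.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
Under the $1:2:3$ scaling, the height function in geometric or exponential last-passage percolation converges to the KPZ fixed point, \cite{MQR}, \cite{DV}. In terms of the directed landscape $\mathcal L$, see \cite{DOV}, \cite{NQR}, the limit is
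\begin{equation}\label{var}
\sh(t,x)=\sup_{y\in\R}\big(\fh(y)+\mathcal L(y,0;x,t)\big).
\end{equation}
An \emph{initial condition} is an upper semicontinuous function $\fh:\R\to[-\infty,\infty)$, not identically $-\infty$, with $\fh(x)\le C(1+|x|)$. It is \emph{compactly supported} if it equals $-\infty$ outside a bounded set. The curved geometry is given by the \emph{narrow wedge}, $\fh(0)=0$ and $\fh=-\infty$ elsewhere, and the \emph{flat} geometry by $\fh=0$. For $0<t_1<t_2$, put
\[
h_i=t_i^{-1/3}\sh(t_i,t_i^{2/3}\eta_i),\qquad F=\PP[h_1\le\xi_1,\,h_2\le\xi_2],\qquad s=(t_1/t_2)^{1/3},\qquad\sigma=(1-s^3)^{1/3}.
\]
In the curved and flat geometries, $F$ depends on the times only through $s$. In general, scaling lets us take one of the times equal to $1$.

For the narrow wedge, $F$ is the two-time distribution of \cite{J1}. With $\alpha=s/\sigma$ and $F_2$ the GUE Tracy-Widom distribution, Johansson \cite[Theorem 1.1]{J2} proved that
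\begin{equation}\label{Joh}
F=F_2(\xi_1+\eta_1^2)F_2(\xi_2+\eta_2^2)(1+e_1\alpha+e_2\alpha^2)+O(\alpha^3),\qquad\alpha\to0,
\end{equation}
with explicit $e_1,e_2$. He also found the limit of $\partial F/\partial\xi_1$ as $\alpha\to\infty$, \cite[Theorem 1.4]{J2}.

We will replace (\ref{Joh}) by an identity
\[
F=\sum_\lambda s^{|\lambda|}\,U_\lambda(\xi_1,\eta_1)\,V_\lambda(\xi_2,\eta_2),
\]
where the sum is over all partitions and converges for \emph{all} $t_1<t_2$, see Theorem \ref{Thmlong}. It holds also for flat and compactly supported initial conditions. In the two classical geometries we bound the remainders uniformly in $\xi_1,\xi_2$ and expand the covariance to all orders, see Theorems \ref{Thmunif} and \ref{Thmflat}. Theorem \ref{Thmshort} gives a similar convergent series in $\sigma$, for an arbitrary initial condition.

The two limits were studied with the replica method in \cite{LD} and \cite{dNLD}. Ferrari and Spohn \cite{FS} predicted that the covariance of $\sh(\tau,0)$ and $\sh(1,0)$, as $\tau\to0$, is of order $\tau^{2/3}$ in the curved geometry and $\tau^{4/3}$ in the flat one. For the curved geometry, see \cite{BG} and \cite{FO}; the second paper has the constant, with an error $O(\tau^{1-\epsilon})$. For the flat geometry, Basu, Ganguly and Zhang \cite{BGZ} proved that the covariance is $\tau^{4/3+o(1)}$. Short time increments for general initial conditions are treated in \cite{FO} and \cite{DGL}. Exact multi-time formulas are given in \cite{JR}, \cite{Liu}, \cite{Rah} and \cite{LL}.

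We start from the formulas of Liu \cite{Liu} and of Liao and Liu \cite{LL}. Two ideas are taken from Johansson's papers: the expansion of the kernel in finite rank operators, and the exchange of the two time intervals in the short time limit. Sums of minors indexed by partitions are familiar from Sato's theory of the KP equation, \cite{Sato}, whose relation to the KPZ fixed point was found in \cite{QR}. The main new point is that the coefficients coming from one time interval are generated by an entire function of order $3$ and type at most $1/3$. This is exactly the growth that gives convergence up to $s=1$.

\bigskip\noindent
{\bf Notation}. For $d>0$, $\Gamma_d$ is the wedge $d+e^{\pm i\pi/3}\R_+$ and $\Gamma_{-d}=-\Gamma_d$. Both are oriented upwards. Every contour integral includes a factor $1/2\pi i$. We write $\langle f,g\rangle=\int_0^\infty fg$, $(f\otimes g)(x,y)=f(x)g(y)$ and $e_z(x)=e^{-xz}$. Partitions are written in Frobenius notation, $\lambda=(p_1,\dots,p_r|q_1,\dots,q_r)$ with $p_1>\dots>p_r\ge0$ and $q_1>\dots>q_r\ge0$. Thus $|\lambda|=r+\sum(p_i+q_i)\ge r^2$. An empty determinant equals $1$. Throughout, $\gamma=1-u$.

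\subsection{Results for the long time limit}
We first describe the functions in the expansion. Let
\[
G(z)=G_{\xi,\eta}(z)=e^{z^3/3-\eta z^2-\xi z},\qquad\cG(z)=G(z)/G(-z)=e^{2z^3/3-2\xi z}.
\]
(The sign of $\eta$ is opposite to that in \cite{J2}, where it is immaterial by reflection symmetry.) Let $\bB$ be a Brownian motion with variance $2$, started at $v$ under $\EE_v$. Put
\[
T_\pm=\inf\{x\ge0:\bB(x)\le\fh(\mp x)\},\qquad\phi_v^\pm(w)=\EE_v\big[e^{-T_\pm w^2+\bB(T_\pm)w};\,T_\pm<\infty\big].
\]
If $\fh$ is compactly supported and $\re\zeta<0<\re z$, define, following \cite{LL},
\begin{equation}\label{chi}
\chi(z,\zeta)=\int_\R\big(e^{vz}\phi_v^-(-\zeta)+\phi_v^+(z)e^{-v\zeta}-\phi_v^+(z)\phi_v^-(-\zeta)\big)\,dv.
\end{equation}
For the narrow wedge, $\chi=1/(z-\zeta)$. In the flat case, $\chi$ is the kernel $\delta$ defined by $\int\delta(z,\zeta)f(\zeta)\,d\zeta=f(-z)$. Set
\begin{equation}\label{WK}
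W(z,\zeta)=\frac{G(z)}{G(\zeta)}\chi(z,\zeta),\qquad K(x,y)=K^\fh_{\xi,\eta}(x,y)=\int_{\Gamma_2}dz\int_{\Gamma_{-2}}d\zeta\,e^{-xz}W(z,\zeta)e^{y\zeta}.
\end{equation}
The operator $K$ acts on $L^2(\R_+)$. In the two classical geometries,
\[
K^\nw(x,y)=e^{\eta(y-x)}K_\Ai(\xi+\eta^2+x,\xi+\eta^2+y),\qquad K^\fl(x,y)=2^{-1/3}\Ai\big(2^{-1/3}(2\xi+x+y)\big).
\]
By \cite{MQR}, $\det(I-K)=\PP[\sh(1,\eta)\le\xi]$. This distribution function is entire in $\xi$, so it is strictly positive. Hence $I-\gamma K$ is invertible for small $u$. When it is invertible, let
\[
W_\gamma(z,\zeta)=W(z,\zeta)+\gamma\Big\langle\int_{\Gamma_{-2}}W(z,\zeta')e_{-\zeta'}\,d\zeta',\ (I-\gamma K)^{-1}\int_{\Gamma_2}e_{z'}W(z',\zeta)\,dz'\Big\rangle.
\]
For $a\in\Gamma_1$ and $b\in\Gamma_{-1}$, define the functionals
\[
\ell_af=\gamma\int_{\Gamma_2}\frac{f(z)\,dz}{z-a}-f(a),\qquad\ell_b^*f=\gamma\int_{\Gamma_{-2}}\frac{f(\zeta)\,d\zeta}{b-\zeta}-f(b).
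\]
If $\fh$ is compactly supported, we put
\begin{equation}\label{ccomp}
c(a,b)=\frac{G(b)}{uG(a)}\Big(\ell_a\ell_b^*W_\gamma-\frac{\gamma}{a-b}\Big)-\frac1{a-b}.
\end{equation}
In the flat case, we let $\nu_a=e_{-a}-\cG(a)e_a$ and
\begin{gather}
c(a,b)=\frac{\gamma G(b)}{uG(a)}\Lambda(a,-b),\label{cflat}\\
\Lambda(a,a')=\frac{\cG(a)\cG(a')-1}{a+a'}-\frac{\cG(a)-\cG(a')}{a-a'}+\big\langle\nu_a,\gamma K(I-\gamma K)^{-1}\nu_{a'}\big\rangle.\notag
\end{gather}
The last pairing makes sense since $K^\fl$ decays faster than exponentially. By Lemma \ref{Lemc} below, $c$ extends to an entire function,
\[
c(a,b)=\sum_{p,q\ge0}c_{pq}\,a^pb^q,
\]
where $c_{pq}$ depends on $u,\xi,\eta$ and $\fh$. With $(\xi,\eta)=(\xi_1,\eta_1)$ and $K_1=K^\fh_{\xi_1,\eta_1}$, define
\begin{equation}\label{U}
U_\lambda(\xi_1,\eta_1)=(-1)^r\Res_{u=0}\frac{\det(I-\gamma K_1)\det[c_{p_iq_j}]_{i,j=1}^r}{u(1-u)}.
\end{equation}
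Let $K_2=K^\nw_{\xi_2,\eta_2}$ if $\fh$ is compactly supported, and $K_2=K^\fl_{\xi_2,\eta_2}$ if $\fh$ is flat. With
\[
A_+^{(p)}(v)=\int_{\Gamma_1}w^pG_{\xi_2,\eta_2}(w)e^{-vw}\,dw,\qquad A_-^{(q)}(v)=\int_{\Gamma_{-1}}\frac{\omega^qe^{v\omega}}{G_{\xi_2,\eta_2}(\omega)}\,d\omega,
\]
which are derivatives of exponentially tilted Airy functions, define
\begin{equation}\label{V}
V_\lambda(\xi_2,\eta_2)=\det(I-K_2)\det\big[\langle A_-^{(q_j)},(I-K_2)^{-1}A_+^{(p_i)}\rangle\big]_{i,j=1}^r.
\end{equation}

\begin{theorem}\label{Thmlong}
Let $\fh$ be compactly supported or flat, and let $t_1=1$. For every $t_2>t_1$,
\begin{equation}\label{long}
F=\sum_\lambda s^{|\lambda|}\,U_\lambda(\xi_1,\eta_1)\,V_\lambda(\xi_2,\eta_2).
\end{equation}
The series converges absolutely for all complex $s$ with $|s|<1$, locally uniformly in $s$ and in the real parameters $\xi_i,\eta_i$. For the narrow wedge and in the flat case, with $\eta_1=\eta_2=0$ and $\xi_1>\xi_2$, its radius of convergence is exactly $1$.
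\end{theorem}

Write $f_n=\sum_{|\lambda|=n}U_\lambda V_\lambda$. Since $s=\alpha+O(\alpha^4)$, the terms in (\ref{Joh}) are $f_0$, $f_1$ and $f_2$. Theorem \ref{Thmlong} and the next two theorems are proved in section \ref{secLong}.

\begin{theorem}\label{Thmunif}
Let $\fh$ be the narrow wedge or flat, and fix $\eta_1,\eta_2$ and $N\ge1$. There are $C,\kappa>0$ such that, for all $0<s<1$ and all real $\xi_1,\xi_2$,
\begin{equation}\label{unif}
\Big|F-\sum_{n<N}f_ns^n\Big|\le Cs^Ne^{-\kappa(|\xi_1|^{3/2}+|\xi_2|^{3/2})}.
\end{equation}
The functions $f_n$, $n\ge1$, are integrable in $(\xi_1,\xi_2)$, and
\begin{equation}\label{cov}
\Cov\big(\sh(\tau,\tau^{2/3}\eta_1),\sh(1,\eta_2)\big)=\sum_{n=1}^{N-1}\tau^{(n+1)/3}\int_{\R^2}f_n\,d\xi_1d\xi_2+O(\tau^{(N+1)/3}).
\end{equation}
\end{theorem}

In the flat case, let $\hat x$ be the function $x\mapsto x+\xi_1$, and put
\begin{gather*}
k(\gamma)=\big\langle\hat x,\gamma K_1(I-\gamma K_1)^{-1}\hat x\big\rangle-\frac{1+\xi_1^3}3,\\
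\mathsf P(\xi_1)=\frac{\partial}{\partial\gamma}\Big|_{\gamma=1}\big(\det(I-\gamma K_1)\,k(\gamma)\big),\qquad\mathsf Q(\xi_2,\eta_2)=-4V_{(1|1)}(\xi_2,\eta_2).
\end{gather*}

\begin{theorem}\label{Thmflat}
In the flat case, $f_1=f_2=0$ and $f_3=\mathsf P(\xi_1)\mathsf Q(\xi_2,\eta_2)$. As $\tau\to0$,
\[
\Cov\big(\sh(\tau,0),\sh(1,0)\big)=C_\fl\,\tau^{4/3}+O(\tau^{5/3}),\qquad C_\fl=\int_\R\mathsf P(\xi)\,d\xi\int_\R\mathsf Q(\xi,0)\,d\xi,
\]
and $0<C_\fl<\infty$.
\end{theorem}

\begin{remark}\label{Remcheck}
For the narrow wedge, let $A_\pm$ be the Hankel operators with kernels $A_\pm^{(0)}(x+y)$, taken at $(\xi,\eta)$. Then
\[
\ell_a\ell_b^*W_\gamma=\big\langle\gamma A_+e_{-a}-G(a)e_a,\ (I-\gamma A_-A_+)^{-1}\big(\gamma A_-e_b-G(b)^{-1}e_{-b}\big)\big\rangle.
\]
Letting $a,b\to0$ in (\ref{ccomp}) gives the formula for $e_1$ in \cite{J2}. If $\eta_2=0$, then $V_{(0|1)}=-V_{(1|0)}=F_2''/2$ by \cite[Lemma 1.3]{J2}, so $f_2$ has integral zero. The error $O(\tau^{1-\epsilon})$ in \cite{FO} is then in fact $O(\tau^{4/3})$. In the flat case, $\mathsf Q$ is the joint density of the maximum and its location for the parabolic Airy process, computed in \cite{MFQR}. These observations are not used in the proofs.
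\end{remark}

\subsection{Results for the short time limit}
Now take $t_2=1$. As in \cite{J2}, introduce the rescaled increment $h$ and the parameters $\xi,\eta$ by
\begin{equation}\label{incr}
h_2=sh_1+\sigma h,\qquad\xi_2=s\xi_1+\sigma\xi,\qquad\eta_2=s^2\eta_1+\sigma^2\eta.
\end{equation}
We need the kernel $K^\fh_{\xi,\eta}$ for every $\fh$. Let
\begin{gather*}
S_\pm(t,b)=\int_{\Gamma_1}G_{\xi,\pm\eta}(w)e^{-tw^2+bw}\,dw,\qquad\sa^0_\pm(v,x)=S_\pm(0,v-x),\\
\sa_\pm(v,x)=\EE_v\big[S_\pm(T_\pm,\bB(T_\pm)-x);\,T_\pm<\infty\big].
\end{gather*}
For compactly supported $\fh$, (\ref{chi}) and (\ref{WK}) give
\begin{equation}\label{Kgen}
K^\fh_{\xi,\eta}(x,y)=\int_\R\big(\sa_+^0(v,x)\sa_-(v,y)+\sa_+(v,x)\sa^0_-(v,y)-\sa_+(v,x)\sa_-(v,y)\big)\,dv.
\end{equation}
This is the kernel of \cite{MQR}. We take it as the definition for general $\fh$, keeping $K^\fl$ in the flat case. With $K=K^\fh_{\xi_2,\eta_2}$ and $R=K(I-K)^{-1}$, define
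\[
\tilde V_\lambda(\xi_2,\eta_2)=\det(I-K)\det\big[(-\partial_x)^{p_i}\partial_y^{q_j}R(0,0)\big]_{i,j=1}^r.
\]
Let $c^\nw_{pq}$ be the coefficients of (\ref{ccomp}) for the narrow wedge, at $(\xi,\eta)$, and define
\[
\tilde U_\lambda(\xi,\eta)=(-1)^r\Res_{u=0}\frac{\det(I-\gamma K^\nw_{\xi,\eta})\det[c^\nw_{p_iq_j}]_{i,j=1}^r}{1-u}.
\]
Note that $\tilde U_\emptyset=0$, and that $\tilde U_\lambda$ does not depend on $\fh$.

\begin{theorem}\label{Thmshort}
There is an absolute constant $\sigma_0>0$ such that, for every initial condition and $0<\sigma<\sigma_0$,
\begin{align}
\PP[h_1>\xi_1,\,h_2\le\xi_2]&=\sum_\lambda\sigma^{|\lambda|}\,\tilde U_\lambda(\xi,\eta)\,\tilde V_\lambda(\xi_2,\eta_2),\label{short1}\\
\frac{\partial F}{\partial\xi_1}&=s\sum_\lambda\sigma^{|\lambda|-1}\,\partial_\xi\tilde U_\lambda(\xi,\eta)\,\tilde V_\lambda(\xi_2,\eta_2).\label{short2}
\end{align}
Moreover, for every bounded interval $\mathcal I$,
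\begin{equation}\label{short3}
\PP[sh_1+\sigma\xi\in\mathcal I,\ h\le\xi]=\sum_\lambda\sigma^{|\lambda|-1}\,\partial_\xi\tilde U_\lambda(\xi,\eta)\int_{\mathcal I}\tilde V_\lambda(y,\eta_2)\,dy.
\end{equation}
The series converge absolutely and locally uniformly in $\xi,\eta,\xi_2,\eta_2$. If $\fh$ is compactly supported or flat, all of this holds for $0<\sigma<1$, that is, for all $t_1<t_2$.
\end{theorem}

The proof is in section \ref{secShort}.

\begin{remark}
The function $\tilde V_{(0|0)}$ is the density of $h_2$. By Remark \ref{Remcheck}, $\tilde U_{(0|0)}=F_2(\xi+\eta^2)\psi(\xi,\eta)$ with $\psi$ as in \cite{J2}, so $\partial_\xi\tilde U_{(0|0)}$ is the Baik-Rains distribution. Thus \cite[Theorem 1.4]{J2} is the first term of (\ref{short2}) for the narrow wedge. The first term of (\ref{short3}) gives the limit of the joint law of $(h_1,h)$ itself.
\end{remark}

\begin{remark}
We do not know the best value of $\sigma_0$ for general $\fh$. The expansion (\ref{cov}) is proved as an asymptotic expansion, and we make no claim about its convergence.
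\end{remark}

\subsection{A formula for the two-time distribution}
Let $\fh$ be compactly supported or flat. Put
\[
g_i(z)=G_{\xi_i,\eta_i}(t_i^{1/3}z),\qquad g=g_2/g_1,\qquad\mathsf W(z,\zeta)=\frac{g_1(z)}{g_1(\zeta)}\chi(z,\zeta).
\]
The variables $z$ and $\zeta$ are integrated over $\Gamma_2$ and $\Gamma_{-2}$. The variables $a$ and $b$ are integrated according to
\[
\int^*da=\frac1{1-u}\int_{\Gamma_3}da-\frac u{1-u}\int_{\Gamma_1}da,\qquad\int^*db=\frac1{1-u}\int_{\Gamma_{-3}}db-\frac u{1-u}\int_{\Gamma_{-1}}db.
\]
Let $X$ have rows indexed by $(\zeta,a)$ and columns by $(z,b)$, and conversely for $Y$:
\[
X=\begin{pmatrix}\dfrac{1-u}{\zeta-z}&\dfrac{1-u^{-1}}{\zeta-b}\\[3mm]\dfrac{1-u}{a-z}&\dfrac{1-u^{-1}}{a-b}\end{pmatrix},\qquad Y=\begin{pmatrix}-\mathsf W(z,\zeta)&0\\0&Y_2(b,a)\end{pmatrix},\qquad Y_2(b,a)=\frac{g(a)}{g(b)(a-b)}.
\]
Then
\begin{equation}\label{formula}
F=\oint_{|u|=u_0}\frac{D(u)\,du}{u(1-u)},\qquad D(u)=\det(I-XY),\qquad0<u_0<1.
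\end{equation}
This is the two-point case of \cite[Section 2.2]{Liu} for the narrow wedge and the flat initial condition, and of \cite[Theorem 1.2]{LL} for compact support.\footnote{With our orientation of the contours, the sign in front of $\mathsf W$ is the one for which the one-point determinant is $\det(I-K)$. It agrees with the series form of Liu's formula in \cite[Section 2.2]{LW}, and the kernel displayed in \cite{LL} is to be read with this sign.} Moving a factor $e^{-|\cdot|}$ from each side of $Y$ to $X$ makes $X$ trace class and keeps $Y$ bounded. We leave such conjugations implicit. The function $D$ is holomorphic for $u\ne0,1$.

\section{Proof of the long time expansion}\label{secLong}

In this section $t_1=1$, so that $g_1=G=G_{\xi_1,\eta_1}$ and $\mathsf W=W$. We use two Lemmas, both proved in section \ref{secLemmas}. The first is the basic estimate.

\begin{lemma}\label{Lemc}
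Let $\fh$ be compactly supported or flat. Let $\xi$ be complex, $0<|u|\le2$, and assume that $I-\gamma K$ is invertible. Then $c$ extends to an entire function of $(a,b)$, holomorphic in $(u,\xi)$, and
\[
|c(a,b)|\le\frac{1+\|(I-\gamma K)^{-1}\|}{|u|}\exp\Big(\frac{|a|^3+|b|^3}3+C\big(1+|\xi|^2+|a|^2+|b|^2\big)\Big).
\]
Here $C$ depends only on $\fh$ and on a bound for $|\eta|$. For the narrow wedge, $c=0$ when $u=1$.
\end{lemma}

Let $\mathsf N(a,b)=1/(a-b)$ if $\fh$ is compactly supported, and $\mathsf N=\delta$ if $\fh$ is flat. Put
\begin{equation}\label{m}
m(a,b)=-\frac{\gamma}{u(a-b)}+\frac{\gamma^2}u\int_{\Gamma_2}dz\int_{\Gamma_{-2}}d\zeta\,\frac{W_\gamma(z,\zeta)}{(z-a)(b-\zeta)}.
\end{equation}

\begin{lemma}\label{Lemm}
Let $\varphi(a)=g(a)e^{-va}$ and $\psi(b)=e^{v'b}/g(b)$, with $v,v'\ge0$. Then
\[
\int^*da\int^*db\,\varphi(a)m(a,b)\psi(b)=\int_{\Gamma_1}da\int_{\Gamma_{-1}}db\,\varphi(a)\frac{G(a)}{G(b)}\big(\mathsf N(a,b)+c(a,b)\big)\psi(b).
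\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thmlong}]
Let $E_R$ and $E_L$ be the operators with kernels $E_R(x,z)=e^{-xz}$ and $E_L(\zeta,x)=e^{x\zeta}$, where $x\ge0$. Then $K_1=E_RWE_L$ and $X_{11}=-\gamma E_LE_R$. Hence
\[
\det(I+X_{11}W)=\det(I-\gamma K_1),\qquad W(I+X_{11}W)^{-1}=W_\gamma.
\]
Choose $u_0\le1/2$ so that $I-\gamma K_1$ is invertible for $|u|\le u_0$. Since $X_{22}-X_{21}W_\gamma X_{12}$ has kernel $m$, the Schur complement formula gives
\[
D(u)=\det(I-\gamma K_1)\det(I-mY_2).
\]
Write $1/(a-b)=\int_0^\infty e^{-v(a-b)}dv$ in $Y_2$ and permute the factors cyclically. The last determinant becomes one on $L^2(\R_+)$, whose kernel is the left side in Lemma \ref{Lemm}. We have $g(a)G(a)=G_{\xi_2,\eta_2}(a/s)$. Apply that Lemma, substitute $a=sw$, $b=s\omega$, and rescale $v,v'$ by $1/s$. The kernel becomes
\[
K_2(v,v')+s\int_{\Gamma_1}dw\int_{\Gamma_{-1}}d\omega\,\frac{G_{\xi_2,\eta_2}(w)}{G_{\xi_2,\eta_2}(\omega)}e^{-vw+v'\omega}c(sw,s\omega).
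\]
The contours could be moved back to $\Gamma_{\pm1}$ because $s<1$: near them $|G_{\xi_2,\eta_2}(w)|=e^{-|w|^3/3+O(|w|^2)}$, and this beats the growth allowed by Lemma \ref{Lemc}. Inserting the Taylor series of $c$, we obtain
\begin{equation}\label{Dlong}
D(u)=\det(I-\gamma K_1)\det\Big(I-K_2-\sum_{p,q\ge0}s^{p+q+1}c_{pq}\,A_+^{(p)}\otimes A_-^{(q)}\Big).
\end{equation}

Let $\rho_p=(p/e)^{p/3}=\max_{x\ge0}x^pe^{-x^3/3}$, with $\rho_0=1$, and fix $\theta<1$. Use Lemma \ref{Lemc} and Cauchy's estimate on the circles $|a|=\theta p^{1/3}$, $|b|=\theta q^{1/3}$, and estimate the integrals for $A_\pm^{(p)}$ directly. For $|u|=u_0$ this gives
\begin{equation}\label{coef}
|c_{pq}|\le\frac{M\theta^{-p-q}}{\rho_p\rho_q},\qquad\|A_\pm^{(p)}\|\le M\theta^{-p}\rho_p,
\end{equation}
with $M$ locally bounded in the parameters. So the sum in (\ref{Dlong}) converges in trace norm. Take $M\ge2$ so large that it also bounds $\|(I-K_2)^{-1}\|$ and $|\det(I-\gamma K_1)|$. In the product of the $r\times r$ determinants in (\ref{U}) and (\ref{V}), the factors $\rho_{p_i}\rho_{q_i}$ cancel. The product is therefore at most $(r!)^2M^{4r}\theta^{-2|\lambda|}$. If $|\lambda|=n$, then $r\le\sqrt n$ and $(r!)^2\le n^{\sqrt n}$. There are at most $e^{3\sqrt n}$ such partitions. After replacing $M$ by a fixed power of itself,
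\begin{equation}\label{main}
\sum_{|\lambda|=n}|U_\lambda V_\lambda|\le(Mn)^{\sqrt n}\theta^{-2n},\qquad n\ge1.
\end{equation}
As $\theta<1$ is arbitrary, this proves the convergence for $|s|<1$.

If $T$ is trace class and $I-T$ is invertible, the Cauchy-Binet formula gives, for a finite sum,
\begin{equation}\label{CB}
\det\Big(I-T-\sum_{p,q}k_{pq}\,\varphi_p\otimes\psi_q\Big)=\det(I-T)\sum_\lambda(-1)^r\det[k_{p_iq_j}]\det\big[\langle\psi_{q_j},(I-T)^{-1}\varphi_{p_i}\rangle\big].
\end{equation}
Apply this to (\ref{Dlong}), with the sum cut off at $p,q\le N$, and let $N\to\infty$. The estimates above are uniform on $|u|=u_0$. We may therefore integrate term by term in (\ref{formula}), and this gives (\ref{long}).

Finally, let $\fh$ be the narrow wedge or flat, $\eta_1=\eta_2=0$ and $\xi_1>\xi_2$. The laws of $h_1$ and $h_2$ do not depend on $s$. From $\sh(t_2,0)\ge\sh(t_1,0)+\mathcal L(0,t_1;0,t_2)$ we get
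\[
0\le\PP[h_2\le\xi_2]-F\le F_2\big((\xi_2-s\xi_1)/\sigma\big).
\]
The right side vanishes to infinite order as $s\uparrow1$. If the radius of convergence exceeded $1$, then $F$ would equal $\PP[h_2\le\xi_2]$ for all $s$. This is impossible, since $f_0=\PP[h_1\le\xi_1]\PP[h_2\le\xi_2]$ is strictly smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmunif}]
Let $L=1+|\xi_1|+|\xi_2|$. We first show that we can take $M\le e^{CL^3}$ in (\ref{main}). The contour integrals give $\|K_i\|_1\le e^{CL^2}$. The Airy operator $K_0$ on $(x,\infty)$ has its spectrum in $[0,1)$, so
\[
\|(I-K_0)^{-1}\|\le1/F_2(x)\le e^{C(1+|x|^3)}.
\]
In the flat case, $K_i^2$ is unitarily equivalent to such an operator, and $(I-K_i)^{-1}=(I+K_i)(I-K_i^2)^{-1}$. For the narrow wedge, with $K_0$ shifted to $\R_+$,
\[
(I-K_i)^{-1}=I+K_i+(e_{\eta_i}K_0)(I-K_0)^{-1}(K_0e_{-\eta_i}),
\]
where $e_{\pm\eta_i}$ act by multiplication. The two outer factors have norm at most $e^{CL^2}$. In both cases, $\|(I-K_i)^{-1}\|\le e^{CL^3}$. Take $u_0=\frac12(1+\|K_1(I-K_1)^{-1}\|_1)^{-1}\ge e^{-CL^3}$. For $|u|\le u_0$ we then have $\|(I-\gamma K_1)^{-1}\|\le2\|(I-K_1)^{-1}\|$ and $|\det(I-\gamma K_1)|\le2$. The bound on $M$ now follows from Lemma \ref{Lemc}.

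Put $\Delta(s)=\sum_{n\ge1}f_ns^n$. By (\ref{main}), with $\theta^2=3/4$,
\begin{equation}\label{big}
|\Delta(s)|\le e^{C\log^2M}\le e^{CL^6},\qquad|s|\le1/2.
\end{equation}
For $0<s<1$, $\Delta(s)$ is the covariance of the indicators of $\{h_1\le\xi_1\}$ and $\{h_2\le\xi_2\}$. It is bounded in modulus by the probability of either event, and of either complement. The tails of the Tracy-Widom distributions give
\begin{equation}\label{small}
|\Delta(s)|\le Ce^{-2\kappa L^{3/2}},\qquad0\le s<1.
\end{equation}
Consider the slit disc $\{|s|<1/2\}\setminus[0,1/2)$. Taking a square root shows that the harmonic measure of the circle, seen from $s$, is $O(|s|^{1/2})$. Let $r_L=\epsilon L^{-9}$, with $\epsilon$ small and fixed. By (\ref{big}), (\ref{small}) and the two-constants theorem, $|\Delta(s)|\le Ce^{-\kappa L^{3/2}}$ for $|s|\le r_L$. Hence
\[
|f_n|\le Cr_L^{-n}e^{-\kappa L^{3/2}},\qquad n\ge1.
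\]
The left side of (\ref{unif}) is then at most $C_N(2s/r_L)^Ne^{-\kappa L^{3/2}}$. For $s\le r_L/2$ this follows by summing the tail of the series. For $s>r_L/2$ it follows from (\ref{small}) and the bounds on $f_1,\dots,f_{N-1}$. Decreasing $\kappa$ absorbs the power of $L$, which proves (\ref{unif}). By Hoeffding's identity, $\Cov(h_1,h_2)=\int_{\R^2}\Delta(s)\,d\xi_1d\xi_2$. Multiplying by $s=\tau^{1/3}$ gives (\ref{cov}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmflat}]
Since $\cG(0)=1$ and $\nu_0=0$, we have $\Lambda(a,0)=\Lambda(0,a')=0$. Hence $c_{p0}=c_{0q}=0$, and $U_\lambda=0$ unless all $p_i,q_i\ge1$. The only such $\lambda$ with $1\le|\lambda|\le3$ is $(1|1)$. Thus $f_1=f_2=0$ and $f_3=U_{(1|1)}V_{(1|1)}$.

The coefficient of $aa'$ in the first fraction in $\Lambda$ is $-\frac23-\frac83\xi_1^3$, and in the second it is $\frac23-\frac43\xi_1^3$. Also, $\partial_a\nu_a=2\hat x$ at $a=0$. So the coefficient of $aa'$ in $\Lambda$ is $4k(\gamma)$, and $c_{11}=-4\gamma k(\gamma)/u$. By (\ref{U}),
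\[
U_{(1|1)}=4\Res_{u=0}u^{-2}\det(I-\gamma K_1)k(\gamma)=-4\mathsf P,
\]
and the formula for $f_3$ follows.

By Theorem \ref{Thmunif}, it remains to prove that $\int f_3>0$ when $\eta_1=\eta_2=0$. The operator $K_2$ is self-adjoint with norm less than $1$, and $A_-^{(1)}=-A_+^{(1)}=\Ai'(\xi_2+\cdot)$. Hence $\mathsf Q(\xi_2,0)>0$. The heights are limits of increasing functions of the independent weights in last-passage percolation. By Harris' inequality, $\Delta(s)\ge0$, so $f_3\ge0$ and $\mathsf P\ge0$. Finally,
\[
\frac{\mathsf P(\xi_1)}{\det(I-K_1)}=\big\langle\hat x,K_1(I-K_1)^{-2}\hat x\big\rangle-k(1)\tr K_1(I-K_1)^{-1}.
\]
For large $\xi_1$, the kernel $K_1$ and the function $\hat x$ are pointwise positive, and $k(1)<0$. So $\mathsf P(\xi_1)>0$ for large $\xi_1$, and $C_\fl>0$.
\end{proof}

\section{Proof of the short time expansion}\label{secShort}

Now $t_2=1$, and (\ref{incr}) gives $g(z)=G_{\xi,\eta}(\sigma z)$. In this section $W$ and $K$ are taken at $(\xi_2,\eta_2)$. To reach general initial conditions we use the truncation $\fh_N$, which equals $\fh$ on $[-N,N]$ and $-\infty$ elsewhere. Let $K_N$ be its kernel (\ref{Kgen}), and $K_\infty$ that of $\fh$. The next Lemma is proved in section \ref{secLemmas}.

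\begin{lemma}\label{Lemgen}
There is an absolute constant $C_0$ such that, for every initial condition, all large $N\le\infty$, and $x,y\ge0$,
\[
|\partial_x^p\partial_y^qK_N(x,y)|\le MC_0^{p+q}\rho_p\rho_q\,e^{-x-y}.
\]
Here $M$ is independent of $N,p,q$ and locally bounded in $(\xi_2,\eta_2)$. These derivatives are continuous in $(\xi_2,\eta_2)$ and converge pointwise to those of $K_\infty$ as $N\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thmshort}]
Assume first that $\fh$ is compactly supported or flat. This time we take the Schur complement of the lower right block. Put $\tilde u=1/u$ and $\tilde\gamma=1-\tilde u$, so that $\gamma=-\tilde\gamma/\tilde u$. The kernel $Y_2$ is the transpose of the narrow wedge kernel (\ref{WK}) with $g$ in place of $G$. Let $W^g_{\tilde\gamma}$ be the corresponding resolvent kernel. The two weights in $\int^*$ add up to $1$. So, as in section \ref{secLong} and after a rescaling,
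\[
\det(I-X_{22}Y_2)=\det(I-\tilde\gamma K^\nw_{\xi,\eta}),\qquad Y_2(I-X_{22}Y_2)^{-1}(b,a)=W^g_{\tilde\gamma}(a,b).
\]
The Schur complement is $I$ minus the operator with kernel $\int_{\Gamma_2}\tilde m(z,\zeta)\mathsf W(z,\zeta')\,dz$, where
\[
\tilde m(z,\zeta)=-\frac{\tilde\gamma}{\tilde u(z-\zeta)}+\frac{\tilde\gamma^2}{\tilde u}\int^*da\int^*db\,\frac{W^g_{\tilde\gamma}(a,b)}{(a-z)(\zeta-b)}.
\]
Moving $\Gamma_1$ to $\Gamma_3$ gives, for $z\in\Gamma_2$,
\[
\tilde\gamma\int^*\frac{f(a)\,da}{a-z}=\tilde\gamma\int_{\Gamma_3}\frac{f(a)\,da}{a-z}-f(z).
\]
This is the continuation of $\ell_zf$, with $\tilde\gamma$ in place of $\gamma$. The same holds in $b$. Comparing with (\ref{ccomp}), we find
\[
\tilde m(z,\zeta)=\frac{g(z)}{g(\zeta)}\Big(\frac1{z-\zeta}+\sigma\,c^\nw(\sigma z,\sigma\zeta)\Big),
\]
where $c^\nw$ is evaluated at $(\tilde u,\xi,\eta)$. Conjugation by $g$ turns $\mathsf W$ into $W$. With $T=E_LE_RW$, we obtain
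\begin{equation}\label{Dshort}
D(1/\tilde u)=\det(I-\tilde\gamma K^\nw_{\xi,\eta})\det\Big(I-T-\sum_{p,q\ge0}\sigma^{p+q+1}c^\nw_{pq}\,\zeta^q\otimes(z^pW)\Big).
\end{equation}
Here $z^pW$ is the function $\zeta'\mapsto\int z^pW(z,\zeta')\,dz$.

Let $\varpi(z)=e^{-\theta^3|z|^3/3}$, with $\theta<1$. Then $W=\varpi W^\flat\varpi$ with $W^\flat$ bounded. This is clear in the flat case, and otherwise it follows from Lemma \ref{Lemchi} below. After conjugation by $\varpi$, the vectors $\zeta^p$ and $z^pW$ satisfy the second bound in (\ref{coef}), with any smaller value of $\theta$. So the sum in (\ref{Dshort}) converges in trace norm for all $\sigma<1$. Moreover, $\det(I-T)=\det(I-K)$, and
\[
\int(z^pW)(\zeta')\,\big((I-T)^{-1}\zeta^q\big)(\zeta')\,d\zeta'=\iint z^p\zeta^q\,W_\gamma(z,\zeta)\big|_{\gamma=1}\,dz\,d\zeta=(-\partial_x)^p\partial_y^qR(0,0).
\]

By (\ref{Dshort}) and Lemma \ref{Lemc}, $D$ is holomorphic also at $u=1$, and $D(1)=\det(I-K)=\PP[h_2\le\xi_2]$. Move the circle in (\ref{formula}) past $u=1$ and substitute $u=1/\tilde u$. This gives
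\[
\PP[h_1>\xi_1,\,h_2\le\xi_2]=D(1)-F=\oint\frac{D(1/\tilde u)\,d\tilde u}{1-\tilde u},
\]
over a small circle. Now (\ref{CB}), and the estimates that led to (\ref{main}), prove (\ref{short1}) for $\sigma<1$.

Next let $\fh$ be arbitrary. Since $\mathcal L$ decays parabolically, the supremum in (\ref{var}) is attained. So almost surely the heights $h_1,h_2$ for $\fh_N$ equal those for $\fh$ when $N$ is large. By Lemma \ref{Lemgen} and dominated convergence in the Fredholm series,
\[
\det(I-K_\infty)=\lim_{N\to\infty}\det(I-K_N)=\PP[h_2\le\xi_2].
\]
Changing $\xi_2$ shifts both arguments of $K_\infty$. By the Lemma, this distribution function is therefore analytic in $\xi_2$, and so it is positive. Hence $I-K_\infty$ is invertible. As $K_N\to K_\infty$ in Hilbert-Schmidt norm, the resolvents converge as well. From $R=K+K(I-K)^{-1}K$ we see that the numbers $\partial_x^p\partial_y^qR_N(0,0)$ converge, and that they are bounded by $MC_0^{p+q}\rho_p\rho_q$ for large $N$. As in (\ref{main}), uniformly in large $N$,
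\[
\sum_{|\lambda|=n}|\tilde U_\lambda\tilde V_\lambda|\le(Mn)^{\sqrt n}(C_0/\theta)^n.
\]
Dominated convergence proves (\ref{short1}) for $\sigma<\sigma_0=\min(1,1/C_0)$. For $\fh$ itself the bound is locally uniform, because $K_\infty$ is continuous in the parameters.

By Lemma \ref{Lemc}, the estimates hold for $\xi$ in a complex neighbourhood of any real point. So we may differentiate term by term in $\xi$. At fixed $\xi_2$ we have $\partial\xi/\partial\xi_1=-s/\sigma$, which gives (\ref{short2}). For (\ref{short3}), put $Z=sh_1+\sigma\xi$. With $\xi_2=y$, the left side of (\ref{short1}) is $\PP[h_2\le y<Z]$. Its integral over $y\in\mathcal I$ is the expected length of $\mathcal I\cap[h_2,Z)$. The variable $Z$ has no atoms, so the right derivative of this expectation in $\xi$ is $\sigma\PP[Z\in\mathcal I,\ Z\ge h_2]$. Since $Z\ge h_2$ means that $h\le\xi$, we get (\ref{short3}).
\end{proof}

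\section{Proof of some Lemmas}\label{secLemmas}

We begin with the structure of $\chi$.

\begin{lemma}\label{Lemchi}
If $\fh$ is compactly supported, then $\chi(z,\zeta)=1/(z-\zeta)+\chi_0(z,\zeta)$, where $\chi_0$ is entire and $|\chi_0|\le Ce^{C(|z|^2+|\zeta|^2)}$.
\end{lemma}

\begin{proof}
Let the support be contained in $[-N,N]$, and put $\bar\phi_v^\pm(w)=e^{vw}-\phi_v^\pm(w)$. By optional stopping, $\phi_v^\pm(w)$ and $\bar\phi_v^\pm(w)$ are the expectations of $e^{-Nw^2+\bB(N)w}$ on $\{T_\pm<\infty\}$ and $\{T_\pm=\infty\}$, respectively. By the Cauchy-Schwarz inequality, each is bounded by $e^{|vw|+C|w|^2}$ times the square root of the probability of its event.

For $v\ge0$ we have $\PP_v[T_\pm<\infty]\le Ce^{-\kappa v^2}$, since $\fh$ is bounded above. For $v<0$, write the integrand in (\ref{chi}) as $e^{v(z-\zeta)}-\bar\phi_v^+(z)\bar\phi_v^-(-\zeta)$. Since $\fh$ is finite at some point, $\PP_v[T_\pm=\infty]\le Ce^{-\kappa v^2}$ for at least one of the two signs. The term $e^{v(z-\zeta)}$ integrates to $1/(z-\zeta)$. All the other terms have a Gaussian factor in $v$, and they give $\chi_0$.
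\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemc}]
Write $f\lesssim f'$ if $|f|\le f'\exp(C(1+|\xi|^2+\Sigma))$, where $\Sigma$ is the sum of the squared moduli of the complex variables involved. Functions may take values in $L^2(\R_+)$. Let $\mathsf G$ be $G$ or $\cG$, and put
\[
\cC f(a)=\int_{\Gamma_2}\frac{f(z)\,dz}{z-a},\qquad\cC^*f(b)=\int_{\Gamma_{-2}}\frac{f(\zeta)\,d\zeta}{b-\zeta},
\]
for $a$ to the left of $\Gamma_2$ and $b$ to the right of $\Gamma_{-2}$. We use two facts.

(i) \emph{If $f$ is holomorphic for $\re z>0$ and $f\lesssim|\mathsf G|$ for $\re z\ge1$, then $\cC f$ extends to an entire function, and $\cC f\lesssim1+|\mathsf G|$.} To see this, note that every $a$ is at distance at least $1/4$ from $\Gamma_2$ or from $\Gamma_3$. The continuation is the integral over that contour, plus $f(a)$ if $a$ lies to its right. In the same way, $f\lesssim|\mathsf G|^{-1}$ for $\re\zeta\le-1$ implies $\cC^*f\lesssim1+|\mathsf G|^{-1}$.

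(ii) \emph{If $f$ is entire and $f\lesssim1+|\mathsf G|^{\pm1}$, then $(f(a)-f(b))/(a-b)\lesssim1+|\mathsf G(a)|^{\pm1}+|\mathsf G(b)|^{\pm1}$.} This is clear for $|a-b|\ge1$. Otherwise use Cauchy's estimate, and the fact that $|\mathsf G(a')|^{\pm1}\lesssim|\mathsf G(a)|^{\pm1}$ for $|a'-a|\le2$.

Let $\fh$ be compactly supported, and put $\Xi=(1+|G(a)|)(1+|G(b)|^{-1})$. By (\ref{ccomp}) and Lemma \ref{Lemchi},
\begin{equation}\label{csplit}
uc(a,b)=\chi_0(a,b)+\frac{G(b)}{G(a)}\Big(\ell_a\ell_b^*W_\gamma-W(a,b)+\gamma\frac{G(a)-G(b)}{G(b)(a-b)}\Big).
\end{equation}
We claim that the expression in brackets is entire and $\lesssim\Xi\,(1+\|(I-\gamma K)^{-1}\|)$. For its last term this follows from (ii). Next,
\[
\ell_a\ell_b^*W-W(a,b)=\gamma^2\,\cC\cC^*W-\gamma\,\cC^*W-\gamma\,\cC W,
\]
where $\cC$ acts in the first variable and $\cC^*$ in the second. Applying (i) twice gives $\cC\cC^*W\lesssim\Xi$. With $\Phi=\cC^*(1/G)$,
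\[
\cC^*W(a,b)=G(a)\Big(\frac{\Phi(a)-\Phi(b)}{b-a}+\cC^*\big(\chi_0(a,\cdot)/G\big)(b)\Big).
\]
By (i) and (ii), this is entire and $\lesssim|G(a)|(1+|G(a)|^{-1}+|G(b)|^{-1})\le\Xi$. The term $\cC W$ is symmetric.

In $W_\gamma-W$, the first vector is
\[
\int W(z,\zeta)e_{-\zeta}\,d\zeta=G(z)\Big(\cC^*(e_{-\cdot}/G)(z)+\int_{\Gamma_{-2}}\frac{\chi_0(z,\zeta)e_{-\zeta}}{G(\zeta)}\,d\zeta\Big).
\]
It is entire and $\lesssim1+|G(z)|$, and it is $\lesssim|G(z)|$ for $\re z\ge1$. By (i), $\ell_a$ maps it to an entire function which is $\lesssim1+|G(a)|$. Similarly, $\ell_b^*$ maps the second vector to an entire function which is $\lesssim1+|G(b)|^{-1}$. This proves the claim. Since
\[
\Xi\,|G(b)/G(a)|=(1+|G(a)|^{-1})(1+|G(b)|)\lesssim e^{(|a|^3+|b|^3)/3},
\]
the bound in the Lemma follows. The bracket in (\ref{csplit}) vanishes for $\gamma=0$, and $\chi_0=0$ for the narrow wedge. This gives the last statement.

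In the flat case,
\begin{equation}\label{J}
Ke_{-a}=\cC(\cG e_\cdot)(a),\qquad J(a,a'):=\langle e_{-a},Ke_{-a'}\rangle=\frac{\cC\cG(a)-\cC\cG(a')}{a-a'}.
\end{equation}
Thus $Ke_{-a}\lesssim1+|\cG(a)|$ and $J\lesssim1+|\cG(a)|+|\cG(a')|$. Using $\cG(a)\cG(-a)=1$, we get $K\nu_a\lesssim1+|\cG(a)|$. We also see that each of the four terms in $\langle\nu_a,K\nu_{a'}\rangle$ is $\lesssim\Xi'=(1+|\cG(a)|)(1+|\cG(a')|)$. The first fraction in $\Lambda$ equals $\cG(a')(\cG(a)-\cG(-a'))/(a+a')$, so both fractions are $\lesssim\Xi'$ by (ii). Finally,
\[
\langle\nu_a,\gamma K(I-\gamma K)^{-1}\nu_{a'}\rangle=\gamma\langle\nu_a,K\nu_{a'}\rangle+\gamma^2\langle K\nu_a,(I-\gamma K)^{-1}K\nu_{a'}\rangle.
\]
Hence $\Lambda$ is entire and $\lesssim\Xi'(1+\|(I-\gamma K)^{-1}\|)$. With $a'=-b$,
\[
\Xi'\,|G(b)/G(a)|=\big(|G(a)|^{-1}+|G(-a)|^{-1}\big)\big(|G(b)|+|G(-b)|\big)\lesssim e^{(|a|^3+|b|^3)/3}.
\]
In both cases, holomorphy in $(u,\xi)$ is clear from the formulas.
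\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemm}]
For $a\in\Gamma_3$, the integral $\int_{\Gamma_2}f(z)(z-a)^{-1}dz$ equals $\cC f(a)-f(a)$. Moving $\Gamma_3$ to $\Gamma_1$, we get
\begin{equation}\label{inout}
\gamma\int^*da\,\varphi(a)\int_{\Gamma_2}\frac{f(z)\,dz}{z-a}=\int_{\Gamma_1}\varphi(a)\,\ell_af\,da,
\end{equation}
and similarly in $b$. If $\fh$ is compactly supported, we may therefore replace $m$ by $u^{-1}(\ell_a\ell_b^*W_\gamma-\gamma/(a-b))$ on $\Gamma_1\times\Gamma_{-1}$. By (\ref{ccomp}), this is the assertion.

In the flat case, put $a'=-b$ and $\hat\psi(a')=\psi(-a')$. By (\ref{inout}) and (\ref{J}), the part $W_\gamma-W$ contributes
\[
\frac\gamma u\langle\Theta_a,(I-\gamma K)^{-1}\Theta_{a'}\rangle,\qquad\Theta_a=\gamma Ke_{-a}-\cG(a)e_a=\gamma K\nu_a-\cG(a)(I-\gamma K)e_a.
\]
The part $W$ contributes to $m$ the factor $\gamma^2/u$ times
\[
\int_{\Gamma_2}\frac{\cG(z)\,dz}{(z-a)(z-a')}=J(a,a')-\frac{1(a\in\Gamma_3)\cG(a)-1(a'\in\Gamma_3)\cG(a')}{a-a'}.
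\]
Let
\[
I_0=\int_{\Gamma_1}\int_{\Gamma_1}\varphi(a)\hat\psi(a')\frac{\cG(a)-\cG(a')}{a-a'}\,da\,da',\qquad I_1=\int_{\Gamma_1}\varphi(a)\hat\psi(a)\cG(a)\,da.
\]
On $\Gamma_3\times\Gamma_3$, which has weight $\gamma^{-2}$, the fraction with the indicators integrates to $I_0$. The two mixed pairs of contours have weight $-u\gamma^{-2}$. Interchanging the contours in one of them crosses the pole $a=a'$, so together they give $I_0+I_1$. The part $W$ thus contributes
\[
\frac{\gamma^2}u\iint\varphi\hat\psi J-\frac\gamma uI_0+I_1.
\]
Here $I_1$ is the term with $\mathsf N=\delta$. The remaining terms, together with the first term of (\ref{m}), have the kernel
\[
\frac\gamma u\Big(\gamma J(a,a')+\langle\Theta_a,(I-\gamma K)^{-1}\Theta_{a'}\rangle-\frac{\cG(a)-\cG(a')}{a-a'}-\frac1{a+a'}\Big).
\]
Insert the second expression for $\Theta$, and write $e_{-a}=\nu_a+\cG(a)e_a$ in $J$. The mixed terms cancel, and we find
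\[
\gamma J+\langle\Theta_a,(I-\gamma K)^{-1}\Theta_{a'}\rangle=\frac{\cG(a)\cG(a')}{a+a'}+\langle\nu_a,\gamma K(I-\gamma K)^{-1}\nu_{a'}\rangle.
\]
So the kernel is $\gamma\Lambda/u$, in agreement with (\ref{cflat}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemgen}]
In this proof $C_0$ and $\kappa$ are absolute constants, while $C$ and $M$ may depend on $\fh$ and, locally uniformly, on $\xi_2,\eta_2$. Move the contour in $S_\pm(t,\cdot)$ to $\Gamma_{1+t}$. For $w=t+re^{\pm i\pi/3}$,
\[
\re(w^3/3-tw^2)=-\tfrac23t^3-\tfrac12t^2r-\tfrac13r^3\le-\tfrac1{12}(t+r)^3.
\]
On $\Gamma_{1+t}$ we have $\re w\ge1$ and $|w|\ge t$. If $b\le C(1+t)$ and $x\ge0$, the integrand of $S_\pm(t,b-x)$ is therefore at most $Me^{-|w|^3/13}e^{\min(b,0)-x}$ in modulus. Hence
\begin{equation}\label{Sbound}
|\partial_x^pS_\pm(t,b-x)|\le MC_0^p\rho_p\,e^{-t^3/40}e^{\min(b,0)-x}.
\end{equation}
This applies with $t=T=T_\pm$ and $b=\bB(T)$, because $\bB(T)\le\fh(\mp T)$.

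Let $\Omega=\sup_{t\ge0}(|\bB(t)-v|-t^2)$. A dyadic decomposition in $t$ and the reflection principle give $\PP[\Omega>y]\le Ce^{-\kappa y^{3/2}}$. For $v\le0$ we use $\bB(T)\le v+\Omega+T^2$. For large $v>0$, the inequality $v\le C(1+T)+\Omega+T^2$ forces $\Omega\ge v/2$ or $T^2\ge v/8$. With a new absolute $\kappa>0$, (\ref{Sbound}) gives
\begin{equation}\label{abound}
|\partial_x^p\sa_\pm(v,x)|\le MC_0^p\rho_p\,e^{-x}\times\begin{cases}e^v,&v\le0,\\e^{-\kappa v^{3/2}},&v>0.\end{cases}
\end{equation}

For $v\le0$, the same bound holds for $\sa_\pm^0$, by (\ref{Sbound}) with $t=0$. For $v>0$, use instead the contour $w=1+re^{\pm i(\pi/2-\epsilon)}$, $r\ge0$, where $\epsilon\le\kappa/2$ is a small absolute constant. On it, the integrand of $\sa^0_\pm(v,x)$ is at most
\[
Me^{-\epsilon r^3/2+v+\epsilon vr-x}\le Me^{-\epsilon r^3/4+v+\epsilon v^{3/2}-x}.
\]
After increasing $C_0$, we get $|\partial_x^p\sa^0_\pm(v,x)|\le MC_0^p\rho_p\,e^{v+\kappa v^{3/2}/2-x}$. Together with (\ref{abound}), this shows that the $v$-integral in (\ref{Kgen}) converges and satisfies the stated bound.

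Replacing $\fh$ by $\fh_N$ only restricts the expectations to $\{T_\pm\le N\}$. The bounds are therefore uniform in $N$. The convergence as $N\to\infty$ and the continuity in the parameters follow by dominated convergence.
\end{proof}

\end{document}
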